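\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\dF}{d_{\mathrm{F}}}
\newcommand{\acro}[1]{\widetilde{#1}}
\newcommand{\trc}[1]{\overline{#1}}
\newcommand{\Tue}{T_{\mathrm{ue}}}
\newcommand{\Tfacet}{T_{\mathrm{facet}}}
\newcommand{\Tpart}{T_{\mathrm{part}}}
\newcommand{\Umin}{U.\mathrm{min}()}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof for the Retractable Leash}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchin, Buchin, van Leusden, Meulemans and Mulzer showed that, under any
convex distance function, the Fr\'echet distance of polygonal curves with
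$m$ and $n$ edges can be computed with $O(mn)$ operations on dynamic upper
envelopes. Their proof studies the structure of optimal paths across many
cells of the parameter space. We give a shorter proof, which consists of a
recurrence for one cell, an identity for prefix minima, and one algebraic
invariant. We also recover their quadratic bounds for polyhedral distances
and for approximating the Euclidean case, using only lists and balanced
search trees. For the exact Euclidean case, the running time of the method
drops from $O(n^2\log^2 n)$ to $O(n^2\log n)$ when $m=n$.
\end{abstract}

\section{Introduction}

The Fr\'echet distance compares two curves in a way that respects the order
of their points. In the usual picture, a person and a dog each traverse one
of the curves without ever turning back, and we ask how long a leash they
need. Most algorithms answer this by testing one length after another.
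Buchin~\etal~\cite{leash} showed that one can instead adjust the length
during a single sweep. The purpose of this paper is to give a simple proof
of their result.

\paragraph{Related work.}
For curves with $n$ edges, Alt and Godau~\cite{AG} test a given length in
$O(n^2)$ time and find the optimum in $O(n^2\log n)$ time by parametric
search. Har-Peled and Raichel~\cite{HR} replace the parametric search by
random sampling. For the Euclidean metric in fixed dimension, a line of work
based on table lookup~\cite{soviets,ChengHuang} has led to a Las Vegas
algorithm by Chan and Hair~\cite{ChanHair} that takes
$O((n^2/\log^2 n)(\log\log n)^{O(1)})$ time. A strongly subquadratic
algorithm would refute the Strong Exponential Time
Hypothesis~\cite{Bringmann}.

The framework of Buchin~\etal~\cite{leash} applies to every convex distance
function, and it takes quadratic time for a fixed polyhedral one. Its
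analysis follows optimal paths, called witnesses, through a row of cells. It
shows that a witness can be rerouted to enter the row further to the right,
that the entry points of rightmost witnesses advance monotonically, and that
the best witness with a given entry is described by an upper envelope. This
last step splices two witnesses and then repairs the monotonicity of the
result. A further argument shows that the algorithm keeps track of the
rightmost witness.

Later methods that work directly with the distances pursue other goals.
Har-Peled~\etal~\cite{frog} and Conradi~\etal~\cite{exactfrog} repeatedly
refine a graph, with practical performance in mind. Blank~\etal~\cite{quick}
propagate an implicit, lazily updated approximation of the cost function to
approximate the distance of $c$-packed curves in linear time. We know of no
other proof of the general theorem of~\cite{leash}.

\paragraph{Contribution.}
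Section~\ref{sec:framework} proves the main theorem of~\cite{leash} in full
generality (Theorem~\ref{thm:main}). The distance terrain, the truncated
functions and the envelope operations are taken from that paper, and our
algorithm is a rearrangement of the one given there. The new part is the
proof. We read the state of the algorithm as a min-max formula for the
\emph{entire} cost function on a cell side, and each instruction as a way of
rewriting that formula. None of the above facts about witnesses is needed:
the analysis uses paths only to cross a single cell along a straight segment.

The remaining sections derive the applications from~\cite{leash}: polyhedral
distances (Section~\ref{sec:polyhedral}), approximation of the Euclidean case
(Section~\ref{sec:approx}), and the exact Euclidean case
(Section~\ref{sec:euclid}). Here we do without the dynamic convex hull
structures~\cite{BJ,OvL} used in~\cite{leash}, and without the second
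algorithm for untruncated functions~\cite[Section~2.4]{leash}. This also
saves a logarithmic factor in the Euclidean case, where we match the bound of
Alt and Godau deterministically and without parametric search.

\section{Framework}\label{sec:framework}

\subsection{Preliminaries}

We work on a real RAM; Sections~\ref{sec:approx} and~\ref{sec:euclid} also
use square roots. We write $\vee$ for maximum and $\wedge$ for minimum. On
functions they act pointwise, and numbers are treated as constant functions.
For $f\colon[0,1]\to\R$, put
\[
  f^*=\inf_{\mu\in[0,1]}f(\mu)
  \qquad\text{and}\qquad
  \trc{f}(\lambda)=\inf_{\mu\in[0,\lambda]}f(\mu).
\]
The \emph{truncation} $\trc{f}$ is nonincreasing, and it is continuous if $f$
is.

\paragraph{Curves and distances.}
Let $P\colon[0,m]\to\R^d$ and $Q\colon[0,n]\to\R^d$ be curves that are affine
between consecutive integers, with vertices $p_i=P(i)$ and $q_j=Q(j)$. A
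\emph{convex distance function} has the form
$\delta(p,q)=\inf\{r>0 : q-p\in rK\}$, where the unit ball $K$ is convex and
has the origin in its interior. Thus $\delta(p,q)$ is a continuous convex
function of $q-p$. It need not be symmetric. The Fr\'echet distance
$\dF(P,Q)$ is the infimum of $\max_s\delta(P(s),Q(\psi(s)))$ over all
continuous nondecreasing surjections $\psi\colon[0,m]\to[0,n]$.

\paragraph{Distance terrain.}
The \emph{terrain} is the function $T(s,t)=\delta(P(s),Q(t))$. It is convex
on each \emph{cell} $C_{i,j}=[i,i+1]\times[j,j+1]$, because $Q(t)-P(s)$ is
affine there. A path is \emph{bimonotone} if both of its coordinates are
nondecreasing, and its \emph{height} is the maximum of $T$ along it. The
\emph{cost} $\acro{T}(x)$, called the acrophobia function in~\cite{leash}, is
the infimum of the heights of bimonotone paths from $(0,0)$ to $x$. We have
$\dF(P,Q)=\acro{T}(m,n)$, since the graphs of the maps $\psi$ are bimonotone
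and approximate every bimonotone path to $(m,n)$ uniformly.

The \emph{side functions} $L_{i,j}(\lambda)=T(i,j+\lambda)$ and
$B_{i,j}(\lambda)=T(i+\lambda,j)$ are continuous and convex on $[0,1]$. We
define $\acro{L}_{i,j}$ and $\acro{B}_{i,j}$ in the same way from $\acro{T}$.

\paragraph{Algorithm strategy.}
We propagate the functions $\acro{L}_{i,j}$ and $\acro{B}_{i,j}$ from cell to
cell. As noted in~\cite{leash}, doing so explicitly is too slow, since many
of their pieces may change at once. We therefore keep each function as an
unevaluated formula. A cell adds one term to the formula, and we find its
minimum by removing old terms.

\subsection{Analysis of the distance terrain}

The first lemma is the propagation rule of Alt and Godau~\cite{AG}, written
for all leash lengths at once.

\begin{lemma}\label{lem:cell}
For every cell $C_{i,j}$,
\begin{equation}\label{eq:cell}
  \acro{L}_{i+1,j}
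    =L_{i+1,j}\vee\Bigl(\acro{B}^*_{i,j}\wedge\trc{\acro{L}_{i,j}}\Bigr),
  \qquad
  \acro{B}_{i,j+1}
    =B_{i,j+1}\vee\Bigl(\acro{L}^*_{i,j}\wedge\trc{\acro{B}_{i,j}}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $x=(i+1,j+\lambda)$. Let $Y$ consist of the bottom side of the cell and
of its left side up to the point $(i,j+\lambda)$. A bimonotone path to $x$
first meets the cell in $Y$. Conversely, a bimonotone path to $y\in Y$ can be
extended by the segment $yx$, on which $T\le T(y)\vee T(x)$ by convexity.
Hence $\acro{T}(x)=T(x)\vee\inf_{y\in Y}\acro{T}(y)$. This is the first
equation, and the second follows by exchanging the coordinates.
\end{proof}

Points on an axis can be reached only along that axis. Hence the truncations
of $\acro{L}_{0,j}$ and $\acro{B}_{i,0}$ are the constants
\begin{equation}\label{eq:start}
  \acro{L}^*_{0,j}=T(0,0)\vee\dots\vee T(0,j),
  \qquad
  \acro{B}^*_{i,0}=T(0,0)\vee\dots\vee T(i,0).
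\end{equation}
Evaluating \eqref{eq:cell} for the last cell at $\lambda=1$ gives
\begin{equation}\label{eq:end}
  \dF(P,Q)=T(m,n)\vee
    \bigl(\acro{B}^*_{m-1,n-1}\wedge\acro{L}^*_{m-1,n-1}\bigr).
\end{equation}

The second lemma lets us truncate a formula by truncating just one term.

\begin{lemma}\label{lem:trunc}
Let $f,g\colon[0,1]\to\R$ be continuous, with $f$ convex and $g$
nonincreasing. If $g\ge(f\vee g)^*$ everywhere, then
$\trc{f\vee g}=\trc{f}\vee g$.
\end{lemma}

\begin{proof}
The left side is at least $\trc{f}$ and at least $\trc{g}=g$. For the other
inequality, fix $\lambda$, and let $\mu$ minimize $f\vee g$. By assumption,
$f(\mu)\vee g(\mu)\le g(\lambda)$, which settles the case $\mu\le\lambda$. If
$\mu>\lambda$, pick $\nu\le\lambda$ with $f(\nu)=\trc{f}(\lambda)$. By
convexity, $f(\lambda)\le f(\nu)\vee f(\mu)\le\trc{f}(\lambda)\vee g(\lambda)$,
so already $(f\vee g)(\lambda)$ is at most $\trc{f}(\lambda)\vee g(\lambda)$.
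\end{proof}

\subsection{Algorithm}

As in~\cite{leash}, an \emph{upper envelope structure} $U$ stores side
functions of one row or column, possibly truncated. It supports insertions,
deletions, and a query $\Umin$ for the minimum value of the pointwise maximum
of the stored functions. Let $\Tue(h,d,\delta)\ge1$ bound the amortized time
of an operation when at most $h$ functions are stored, including the time to
set up and evaluate a side function.

Fix a row $j$; columns are treated in the same way. With $f_i=L_{i,j}$,
$A_i=\acro{L}_{i,j}$ and $b_i=\acro{B}^*_{i,j}$, recurrence~\eqref{eq:cell}
reads
\begin{equation}\label{eq:row}
  A_i=f_i\vee\bigl(b_{i-1}\wedge\trc{A_{i-1}}\bigr).
\end{equation}
The row proceeds in steps $i=1,\dots,m$. Step $i$ receives $b_{i-1}$ and must
return $A_i^*$.

The row stores a number $z$, its \emph{floor}, and a structure $U$ with
functions $g_a,\dots,g_i$. Between steps, $g_r=\trc{f_r}$. The \emph{cap} of
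$g_r$ is the smallest input received since $g_r$ was inserted:
\[
  c_r=b_r\wedge\dots\wedge b_{i-1},
  \qquad\text{so that}\qquad c_a\le\dots\le c_i=\infty.
\]
This state represents the function
\[
  R=z\vee(c_a\wedge g_a)\vee\dots\vee(c_i\wedge g_i).
\]
Initially $i=0$, $a=1$ and $z=A_0^*$, and $U$ is empty.
Algorithm~\ref{alg:step} performs one step.

\begin{algorithm}[ht]
\caption{Step $i$ of a row, with input $b_{i-1}$}\label{alg:step}
\begin{algorithmic}[1]
\STATE $z\gets z\wedge b_{i-1}$ \label{l:cap}
\STATE insert $g_i=f_i$ into $U$ \label{l:insert}
\WHILE{$\Umin>c_a$}
  \STATE $z\gets z\vee c_a$;\quad delete $g_a$ from $U$;\quad
         $a\gets a+1$ \label{l:pop}
\ENDWHILE
\STATE $z\gets z\vee\Umin$ \label{l:floor}
\STATE replace $g_i$ by $\trc{f_i}$ in $U$ \label{l:trunc}
\RETURN $z$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:invariant}
After step $i$, we have $z=A_i^*$ and $R=\trc{A_i}$.
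\end{lemma}

\begin{proof}
This holds for $i=0$, as $\trc{A_0}$ is constant. Passing from $i-1$ to $i$
replaces every cap $c_r$ by $c_r\wedge b_{i-1}$, and line~\ref{l:cap} does
the same to the floor. By distributivity, $R$ becomes
$b_{i-1}\wedge\trc{A_{i-1}}$. After line~\ref{l:insert}, we thus have $R=A_i$
by~\eqref{eq:row}.

At any test of the loop condition, let $E=g_a\vee\dots\vee g_i$, so that
$\Umin=E^*$. Since $c_a$ is the smallest cap,
\begin{equation}\label{eq:sandwich}
  z\vee(c_a\wedge E^*)\;\le\;R\;\le\;z\vee E.
\end{equation}
If $E^*>c_a$, this gives $R=R\vee c_a$. In the latter formula, $c_a$ absorbs
the term $c_a\wedge g_a$, so line~\ref{l:pop} does not change $R$. The loop
ends with $a\le i$, because $c_i=\infty$. At that point $E^*\le c_a$, and
\eqref{eq:sandwich} gives $R^*=z\vee E^*$. So line~\ref{l:floor} sets $z$ to
$R^*=A_i^*$, again without changing $R$.

Now $A_i=f_i\vee g$, where $g=z\vee\bigvee_{a\le r<i}(c_r\wedge\trc{f_r})$ is
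continuous, nonincreasing and at least $A_i^*$. Line~\ref{l:trunc} turns $R$
into $\trc{f_i}\vee g$, which is $\trc{A_i}$ by Lemma~\ref{lem:trunc}.
\end{proof}

\begin{theorem}[Buchin~\etal~\cite{leash}]\label{thm:main}
For every convex distance function $\delta$ on $\R^d$, one can compute
$\dF(P,Q)$ in $O\bigl(mn\,(\Tue(m,d,\delta)+\Tue(n,d,\delta))\bigr)$ time.
\end{theorem}

\begin{proof}
Initialize all rows and columns by~\eqref{eq:start}. Visit the cells row by
row, from left to right. On arrival at $C_{i,j}$, the floors of row $j$ and
column $i$ are $\acro{L}^*_{i,j}$ and $\acro{B}^*_{i,j}$, by induction and
Lemma~\ref{lem:invariant}. Read both, and let the row and the column each
take one step, with the value read from the other as input. The answer is
given by~\eqref{eq:end}.

A row executes line~\ref{l:pop} at most $m$ times, so it performs $O(m)$
operations on a structure with at most $m$ functions. The only cap that it
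inspects is $c_a$. This is the minimum of a sliding window, which is
maintained in the standard way: keep a list of those values in the window
that are smaller than all later ones. A new value evicts values from the
back, an expired one leaves at the front, and the front is the minimum. This
takes $O(m)$ time per row. Summing over the $n$ rows, and likewise over the
$m$ columns, gives the bound.
\end{proof}

\section{Polyhedral distance}\label{sec:polyhedral}

We now implement $U$. The single untruncated function $f_i$ is kept aside.
The truncated ones form a queue, since they leave in the order in which they
arrive. A query asks for $(f_i\vee G)^*$, where $G$ is the maximum of the
functions in the queue.

Suppose that the unit ball is a polytope with $k$ facets. Then
$\delta(p,q)=\max_F\langle w_F,q-p\rangle$, with one vector $w_F$ for each
facet $F$, and in row $j$
\[
  f_i(\lambda)=\max_F\bigl(\langle w_F,q_{j+1}-q_j\rangle\,\lambda
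               +\langle w_F,q_j-p_i\rangle\bigr).
\]
So $f_i$ is a maximum of $k$ lines whose slopes do not depend on $i$.

If $f$ is a maximum of finitely many lines, then $\trc{f}$ is the maximum of
the constant $f^*$ and of the lines with negative slope. Indeed, these are
nonincreasing and at most $f$, hence at most $\trc{f}$. A line of negative
slope attains $f$ at each point before the first minimizer of $f$, and from
there on $\trc{f}=f^*$.

\paragraph{Fixed slopes.}
The first implementation is the brute-force structure of~\cite{leash}.

\begin{lemma}\label{lem:slopes}
Suppose that each $f_i$ is given as a maximum of $k$ lines, sorted by slope,
and that the slopes do not depend on $i$. Then each operation of
Algorithm~\ref{alg:step} on $U$ takes $O(k)$ amortized time.
\end{lemma}

\begin{proof}
Keep a sliding-window maximum of the intercepts for each negative slope, and
another one of the constants $f_r^*$. Then $f_i\vee G$ is a maximum of $O(k)$
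lines in known slope order. The usual scan with a stack computes their
envelope, and hence its minimum on $[0,1]$, in $O(k)$ time. The same scan
yields $f_i^*$.
\end{proof}

\paragraph{Ordered families.}
The second implementation will also serve for the Euclidean distance. Call a
family of continuous nonincreasing functions on $[0,1]$ \emph{ordered} if its
members have real keys $\kappa(g)$ such that $g-g'$ is nonincreasing whenever
$\kappa(g)\ge\kappa(g')$. We assume that constant time suffices to evaluate a
member, and to find the interval on which it exceeds another member. An
example is the family of lines with nonpositive slope, where the key is minus
the slope.

A \emph{query function} is a continuous convex function $f$ on $[0,1]$. Let
$\tau\ge1$ bound the time to evaluate $f$, to find a minimizer of $f$, and to
find the first point with $f\ge g$, for a member $g$, in an interval on which
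$f$ is nondecreasing.

The next lemma combines standard tools: incremental construction as for
planar convex hulls~\cite{Preparata}, decomposable queries~\cite{BS}, and the
folklore simulation of a queue by two stacks. See~\cite{ST} for related
structures with first-in first-out updates, and~\cite{ACHM} for envelopes of
pseudolines under arbitrary updates.

\begin{lemma}\label{lem:queue}
Consider a queue of members of an ordered family that has at most $h\ge2$
distinct keys at any time. It can be maintained in $O(\log h)$ amortized time
per update so that $(f\vee G)^*$ can be found in $O(\tau\log h)$ time, where
$f$ is a query function and $G$ is the maximum of the queue.
\end{lemma}

\begin{proof}
\emph{Insertions.} We divide $[0,1]$ into closed intervals, called pieces.
Each is labeled with a member that equals $G$ on it, and the keys strictly
decrease from left to right. The at most $h$ pieces are stored in a balanced
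search tree. The first member gets the piece $[0,1]$. To insert a further
member $g$, find the point $x\in[0,1]$ that separates the pieces with key
greater than $\kappa(g)$ from the others. The function $g-G$ is nondecreasing
to the left of $x$ and nonincreasing to its right. If $g(x)\le G(x)$, nothing
changes. Otherwise $\{g>G\}$ is an interval containing $x$, and its closure
becomes the piece of $g$. We find it by walking from $x$ in both directions,
deleting the covered pieces and shortening at most two others. An old piece
with key $\kappa(g)$ is deleted, since it starts at $x$ and $g-G$ is constant
on it. An insertion creates at most one piece, so it takes $O(\log h)$
amortized time.

\emph{Queries.} Let $\mu$ minimize $f$. Since $G$ is nonincreasing, no point
to the left of $\mu$ is better than $\mu$. On $[\mu,1]$, the function $f$ is
nondecreasing. Hence $f\vee G$ is minimized at the first point of $[\mu,1]$
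with $f\ge G$, or at $1$ if there is none. To locate this point, we search
the tree for the first piece whose right endpoint $y$ satisfies $y\ge\mu$ and
$f(y)\ge G(y)$. For an empty queue we return $f^*$.

\emph{Deletions.} We split the queue into an old part and a new part, each
with its own tree, and we insert into the new part. To delete when the old
part is empty, we first move all members there, inserting them from newest to
oldest and logging the changes to memory. A deletion undoes the last
remaining insertion into the old part. Every member is inserted at most
twice, and undoing an insertion takes time proportional to performing it.

It remains to combine the answers for the envelopes $G_1$ and $G_2$ of two
nonempty parts. We claim that
\[
  (f\vee G_1\vee G_2)^*=(f\vee G_1)^*\vee(f\vee G_2)^*.
\]
The inequality $\ge$ is clear. For $\le$, let $\lambda_1$ and $\lambda_2$
attain the two minima on the right, say with $\lambda_1\le\lambda_2$. Then
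$G_1(\lambda_2)\le G_1(\lambda_1)$, so it suffices to evaluate
$f\vee G_1\vee G_2$ at $\lambda_2$.
\end{proof}

We state the result with the parameters of~\cite{leash}. Let $\Tfacet\ge1$ be
the time to evaluate $\langle w_F,q-p\rangle$. Let $k'\le k$ bound the number
of linear parts of a side function, and let $\Tpart$ be the time to find the
facets of these parts.

\begin{theorem}\label{thm:poly}
For a polyhedral distance function with $k$ facets, $\dF(P,Q)$ can be
computed within either of the time bounds
\[
  O\bigl((m+n)k\log k+mnk\,\Tfacet\bigr)
  \quad\text{and}\quad
  O\bigl(mn\,(\Tpart+k'\Tfacet+k'\log\min\{k,(m+n)k'\})\bigr).
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:main}. For the first bound, sort the slopes once
per row and column, and use Lemma~\ref{lem:slopes}. For the second, construct
the parts of $f_i$ in order, in $O(\Tpart+k'\Tfacet+k'\log k')$ time. Then
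$f_i$ is a query function with $\tau=O(k')$, and $\trc{f_i}$ enters the queue
of Lemma~\ref{lem:queue} as at most $k'+1$ lines. The queue has at most
$\min\{k+1,(m+n)(k'+1)\}$ distinct keys.
\end{proof}

The second bound covers both the upper-envelope bound and the hybrid bound
of~\cite{leash}.

\begin{corollary}
In $\R^d$, the Fr\'echet distance can be computed in $O((m+n)k\log k+mnkd)$
time for a polytope with $k$ facets, in $O((m+n)d\log d+mnd)$ time for
$L_\infty$, and in $O(mnd^2)$ time for $L_1$.
\end{corollary}

\begin{proof}
We always have $\Tfacet=O(d)$. For $L_\infty$, we have $k=2d$ and
$\Tfacet=O(1)$. For $L_1$, the $k=2^d$ facets correspond to sign vectors.
Along a cell side, each coordinate of $Q(t)-P(s)$ changes sign at most once.
Sorting these changes gives $k'\le d+1$ sign vectors in $\Tpart=O(d^2)$ time,
and we use the second bound of Theorem~\ref{thm:poly}.
\end{proof}

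\section{Approximating the Euclidean distance}\label{sec:approx}

Let $\delta$ be the Euclidean distance, fix a row $j$, and put
$e=\|q_{j+1}-q_j\|$. Then
\begin{equation}\label{eq:euclid}
  f_i(\lambda)^2=e^2(\lambda-x_i)^2+y_i^2,
\end{equation}
where $q_j+x_i(q_{j+1}-q_j)$ is the projection of $p_i$ onto the line through
$q_j$ and $q_{j+1}$, and $y_i\ge0$ is its distance from $p_i$. If $e=0$, we
take $x_i=0$ and $y_i=\|p_i-q_j\|$. These numbers can be found in $O(d)$
time. Following~\cite{leash}, we replace the unit circle by a regular
polygon.

\begin{corollary}\label{cor:approx}
For $0<\eps<1$, the Euclidean Fr\'echet distance in $\R^d$ can be
approximated within a factor of $1+\eps$ in $O(mn(d+\eps^{-1/2}))$ time.
\end{corollary}

\begin{proof}
Choose a power of two $k=O(\eps^{-1/2})$ with
$\rho=\cos(\pi/(2k))\ge1/(1+\eps)$. Replace $f_i$ by
\[
  f_i'(\lambda)=\max_{r=0,\dots,k}
    \bigl(e(\lambda-x_i)\cos(r\pi/k)+y_i\sin(r\pi/k)\bigr),
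\]
and do the same in the columns. The $k+1$ unit vectors used here are obtained
by repeated angle bisection. Every vector in the upper half-plane is within
angle $\pi/(2k)$ of one of them, so $\rho f_i\le f_i'\le f_i$.

The proof of Lemma~\ref{lem:invariant} is valid for arbitrary continuous
convex functions in~\eqref{eq:row}. Thus the algorithm computes the value $D$
that \eqref{eq:cell}--\eqref{eq:end} define for the new side functions, with
the values of $T$ in \eqref{eq:start} and \eqref{eq:end} unchanged. All
operations in these equations are monotone and commute with multiplication by
$\rho$. By induction, $\rho\,\dF(P,Q)\le D\le\dF(P,Q)$, and we return
$D/\rho$. The slopes $e\cos(r\pi/k)$ are already sorted and do not depend on
$i$, so by Lemma~\ref{lem:slopes} a cell takes $O(d+k)$ amortized time.
\end{proof}

As observed in~\cite{leash}, one can also compute a constant-factor
approximation in this way, in $O(mnd)$ time, and then bisect with
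$O(\log(2/\eps))$ calls to a decision algorithm.

\section{Euclidean distance}\label{sec:euclid}

For the exact Euclidean distance, the squares of the truncated functions
already form an ordered family. So there is no need to avoid truncation.

\begin{theorem}\label{thm:euclid}
The Euclidean Fr\'echet distance in $\R^d$ can be computed deterministically
in $O(mn(d+\log(m+n)))$ time.
\end{theorem}

\begin{proof}
We store squared functions in $U$ and take the square root of each answer.
Put $\kappa_i=x_i\vee0$. By~\eqref{eq:euclid}, for $\lambda\in[0,1]$,
\[
  \trc{f_i}(\lambda)^2
  =e^2\bigl((\kappa_i-\lambda)\vee0\bigr)^2+e^2(\kappa_i-x_i)^2+y_i^2.
\]
The derivative in $\lambda$ is $-2e^2((\kappa_i-\lambda)\vee0)$, which is
nonincreasing in $\kappa_i$. Since $e$ is the same throughout the row, these
functions form an ordered family with keys $\kappa_i$. Every primitive
required by Lemma~\ref{lem:queue}, including those for the query function
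$f_i^2$, amounts to solving $O(1)$ equations of degree at most two. Hence
$\Tue(h,d,\delta)=O(d+\log h)$ for the operations of
Algorithm~\ref{alg:step}, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions and open problems}

The cost function on a cell side is the maximum of a floor and a queue of
capped functions. Either the caps do not affect its minimum, or the oldest
term can be absorbed into the floor. This alternative accounts for both the
correctness and the running time of the retractable leash.

\paragraph{Faster Euclidean distance.}
Buchin~\etal~\cite{leash} conjectured that their approach can be extended to
an exact $O(n^2)$-time algorithm for the Euclidean distance, at least in the
plane. Theorem~\ref{thm:euclid} removes one of the two logarithmic factors.
The other comes from the search trees in Lemma~\ref{lem:queue}, and we do not
know how to avoid it.

\end{document}
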